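\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}_f^{p}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hder}{\mathbf{H}^{\mathrm{der}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\KM}{\mathcal{KM}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
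\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\numberwithin{equation}{section}

\title[Divisors of Rigid Meromorphic Cocycles]{From Steinberg modules to the divisors of rigid meromorphic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F75, 11F85; Secondary 11E39, 14G22, 20J06}
\keywords{Rigid meromorphic cocycles, Kudla--Millson divisors, rational period functions, Steinberg module.}

\begin{document}

\begin{abstract}
Darmon, Gehrmann and Lipnowski attach to a rational quadratic space of signature $(r,s)$ a $p$-adic symmetric space $X_p$ and a family of classes, the Kudla--Millson divisors, in the cohomology of a $p$-arithmetic group with values in the divisors on $X_p$. We compute this cohomology in all degrees up to $s$, with arbitrary rigid analytic divisors allowed, whenever $r\geq s\geq 1$ and $r\geq 3$. It vanishes below degree $s$, and for neat groups it is freely generated in degree $s$ by the classes attached to orbits of rational lines. This answers the question whether the space of Kudla--Millson divisors is large. It also extends to these signatures the theorem of Darmon and Vonk that the divisor of a rigid meromorphic cocycle is necessarily of quadratic origin.
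\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{DV}, Darmon and Vonk consider the first cohomology of $\SL_2(\ZZ[1/p])$ with values in the nonzero rigid meromorphic functions on the Drinfeld upper half plane $\mathcal{H}_p$. They conjecture that the values of such classes at real quadratic points behave like singular moduli. No condition is placed on the zeros and poles of the functions involved, and the theory rests on the fact that the cocycle relation alone locates them:

\begin{thm}[Darmon--Vonk 2021]\label{DVthm}
The zeros and poles of a parabolic rigid meromorphic cocycle for $\SL_2(\ZZ[1/p])$ lie in finitely many orbits of real quadratic points of $\mathcal{H}_p$.
\end{thm}

This is the $p$-adic counterpart of the description of the poles of rational period functions by Knopp \cite{Kn}, Ash \cite{As} and Choie--Zagier \cite{CZ}. Gehrmann \cite{Ge1} extended it to quaternion algebras. All of these results concern quadratic spaces in three variables.

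Darmon, Gehrmann and Lipnowski \cite{DGL} have set up a theory for any nondegenerate quadratic space $(V,q)$ over $\QQ$. Let $(r,s)$ be the signature, $n=r+s$, $G=\SO(V)$, and let $G^+$ be the identity component of $G(\RR)$. Let $Q\subset\PP(V)$ be the quadric of isotropic lines, and let $p$ be an odd prime such that $V\otimes\QQ_p$ has a self-dual lattice. The place of $\mathcal{H}_p$ is taken by the rigid space
\begin{equation}\label{Xp}
X_p:=\{\xi\in Q(\CC_p)\ :\ \langle\xi,e\rangle\neq 0\text{ for all }e\in Q(\QQ_p)\}.
\end{equation}
Let $L\subset V$ be a $\ZZ[1/p]$-lattice and $\Gamma$ a subgroup of finite index in $\SO(L)\cap G^+$. A vector $v\in V$ with $q(v)>0$ defines a divisor $\Delta_v=X_p\cap\PP(v^\perp)$, and also a submanifold $X_v$ of codimension $s$ in the symmetric space $X$ of $G^+$. Intersecting $s$-chains $c$ in $X$ with these submanifolds gives a class
\begin{equation}\label{KMclass}
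\sD_{\Gamma v}\in H^s(\Gamma,\Div X_p),\qquad c\longmapsto\sum_{v'\in\Gamma v}(c\cdot X_{v'})\,\Delta_{v'}.
\end{equation}
Certain finite combinations of these classes span the group $\KM(\Gamma)$ of \emph{Kudla--Millson divisors}. In the definition of a rigid meromorphic cocycle in \cite{DGL}, the divisor is \emph{required} to belong to $\KM(\Gamma)$. The theory has since been developed in \cite{GGM,Ge2,GS,Sp}.

Two basic questions arise. The first, singled out by Gehrmann and Sprehe \cite{GS}, is whether $\KM(\Gamma)$ is large; it is not clear from (\ref{KMclass}) that these classes are nonzero. They study it for forms in four variables. The second is whether Theorem \ref{DVthm} persists, or whether there are cocycles with other divisors, perhaps transcendental ones, which the definition leaves out. We know of no such classification in more than three variables. In this paper we answer both questions under the hypothesis
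\begin{equation}\label{hyp}
r\geq s\geq 1,\qquad r\geq 3,
\end{equation}
which is in force throughout. The inequality $r\geq s$ is the one under which special values are defined in \cite{DGL}, so the only relevant indefinite signatures left out are $(2,1)$ and $(2,2)$.

Call $v\in V$ \emph{admissible} if $q(v)>0$, or if $r=s$ and $q(v)<0$. In the latter case $\sD_{\Gamma v}$ is defined by using $-q$ in place of $q$. We write $\Div X_p$ for the group of \emph{all} rigid analytic divisors on $X_p$ over $\CC_p$.

\begin{thm}\label{main}
Let $\Gamma$ be a subgroup of finite index in $\SO(L)\cap G^+$. Then
\begin{enumerate}
\item $H^i(\Gamma,\Div X_p)=0$ for all $i<s$.
\item If $\Gamma$ is neat, then $H^s(\Gamma,\Div X_p)$ is a free abelian group. A basis is given by the classes $\sD_{\Gamma v}$, with one admissible $v$ chosen for each $\Gamma$-orbit of lines $\QQ v$.
\item For any $\Gamma$, the subgroup generated by the $\sD_{\Gamma v}$ contains $2H^s(\Gamma,\Div X_p)$, and it is the whole group when $s$ is odd.
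\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec:divisors}. Let $\mathcal{M}^\times$ be the group of all nonzero rigid meromorphic functions on $X_p$. The two questions are then answered as follows.

\begin{cor}\label{maincor}
Let $\Gamma$ be a neat congruence subgroup. Then $\KM(\Gamma)$ is free of infinite rank. If $r>s$, then $\KM(\Gamma)=H^s(\Gamma,\Div X_p)$, so the divisor of every class in $H^s(\Gamma,\mathcal{M}^\times)$ is a Kudla--Millson divisor.
\end{cor}

For example, let $V$ be the space of binary Hermitian forms over an imaginary quadratic field $K$, with $q=-\det$, and let $p$ split in $K$. The signature is $(3,1)$, the space $X$ is hyperbolic $3$-space, $X_p=\mathcal{H}_p\times\mathcal{H}_p$, and we may take $\Gamma=\mathrm{PSL}_2(\mathcal{O}_K[1/p])$. An indefinite form with entries $a,c\in\QQ$ and $b\in K$ defines a geodesic plane in $X$ and the curve
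\[
az_1z_2+bz_1+\bar{b}z_2+c=0
\]
in $X_p$. Fix a general point $x_0\in X$ and an orbit of such forms, and send $\gamma\in\Gamma$ to the signed sum of those curves whose planes separate $x_0$ from $\gamma x_0$. Theorem \ref{main} says that every $1$-cocycle of $\Gamma$ with values in the analytic divisors on $\mathcal{H}_p\times\mathcal{H}_p$ is cohomologous to a finite integral combination of these.

We also obtain the analogue in higher dimension of the theorem on poles of rational period functions. The classes that occur in it are those studied by Gehrmann in \cite{Ge2}. Put $Q_v=Q\cap\PP(v^\perp)$.

\begin{thm}\label{rational}
Let $\Lambda\subset G(\QQ)\cap G^+$ be a neat arithmetic group.
\begin{enumerate}
\item $H^i(\Lambda,\Div Q_\CC)=0$ for $i<s$, and $H^s(\Lambda,\Div Q_\CC)$ is free, with one generator for each $\Lambda$-orbit of divisors $Q_v$ with $v$ admissible.
\item Let $\mathcal{E}$ be a $G$-equivariant vector bundle on $Q_\CC$. A cohomology class of $\Lambda$ of degree at most $s$, with values in the rational sections of $\mathcal{E}$, has cohomologically trivial principal part along every other orbit of prime divisors.
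\end{enumerate}
\end{thm}

As in \cite{As,Ge1}, we begin by decomposing the module of divisors into orbits and applying duality and Shapiro's lemma. In three variables over $\QQ$ the stabilizer of a prime divisor is virtually cyclic. In higher dimension it can be almost any subgroup that is not Zariski dense, and we show in Section \ref{sec:prelim} only that it is \emph{small} in the sense of Definition \ref{smalldef}. Both theorems then follow from the next one, in which $\Lambda_v$ is the stabilizer of $v$ and $\Ind_H^\Lambda M=\ZZ[\Lambda]\otimes_{\ZZ[H]}M$.

\begin{thm}\label{key}
Let $\Lambda\subset G(\QQ)\cap G^+$ be a neat arithmetic group, $H\subset\Lambda$ a small subgroup, $M$ an $H$-module and $i\leq s$. If $H^i(\Lambda,\Ind_H^\Lambda M)\neq 0$, then $i=s$ and $H$ is a subgroup of finite index in $\Lambda_v$ for an admissible $v$. For every admissible $v$ we have $H^s(\Lambda,\ZZ[\Lambda/\Lambda_v])\simeq\ZZ$.
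\end{thm}

Theorem \ref{key} is proved in Section \ref{sec:induced}. If $\Lambda$ were cocompact, it would reduce to a count of dimensions. But $\Lambda$ is never cocompact when $n\geq 5$, and the count then falls short by as much as the Witt index of $V$. We recover the loss by removing from the Tits building the simplices whose stabilizers in $H$ lie in Levi subgroups. When $H$ acts reducibly on $V$, what remains is, in the cases where the count fails, either contractible or homotopy equivalent to the building of a subspace. When $H$ acts irreducibly, a Casimir estimate shows that its symmetric space has codimension at least $2s$, with one exception that we treat directly.

\section{Definition and Elementary Properties of the Divisors}\label{sec:prelim}

\subsection{Preliminaries}
We normalize the bilinear form by $\langle v,v\rangle=2q(v)$. Subspaces of $V$ are rational unless we say otherwise. We write $w(W)$ for the Witt index of a nondegenerate subspace $W$, and put $w=w(V)$, so that $w\leq s$. For a connected reductive $\QQ$-group $\bH$, let $d(\bH)$ be the dimension of the quotient of $\bH(\RR)$ by a maximal compact subgroup. This number does not increase on passing to a reductive subgroup.

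A group of matrices is \emph{neat} if the eigenvalues of each of its elements generate a torsion-free group. The principal congruence subgroup of $\Gamma$ of odd prime level $\ell\neq p$ is neat. From now on $\Lambda\subset G(\QQ)\cap G^+$ is a neat arithmetic group. For a subgroup $H\subset\Lambda$ we denote by $\bH$ its Zariski closure and by $\Hder$ the derived group of $\bH$. Neatness has the following consequences.
\begin{itemize}
\item The group $\bH$ is connected, because the closure of each cyclic subgroup is.
\item If $H$ preserves a definite subspace, then it acts trivially on it. In particular the stabilizer of an anisotropic line $\QQ v$ is $\Lambda_v$.
\end{itemize}

Fix a self-dual lattice in $V\otimes\QQ_p$ and let $K_p\subset G(\QQ_p)$ be its stabilizer. Let $Y_k\subset X_p$ be the set of $\xi$ such that $\operatorname{ord}_p\langle\xi,e\rangle\leq k$ for all $e\in Q(\QQ_p)$, both points being represented by primitive vectors. The $Y_k$ are $K_p$-stable affinoids which form an increasing admissible cover of $X_p$ \cite[\S1.2]{DGL}. A \emph{prime divisor} on $X_p$ is an irreducible closed analytic subset of codimension one, in the sense of \cite{Co}. An element of $\Div X_p$ is a formal integral combination of prime divisors of which only finitely many meet each $Y_k$.

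\subsection{Prime divisors and their stabilizers}

\begin{lem}\label{prime}
Let $v\in V\otimes\QQ_p$ with $q(v)\neq 0$. Then $\Delta_v$ is a prime divisor on $X_p$, and it determines the line $\QQ_pv$.
\end{lem}

\begin{proof}
The quadric $Q_v$ is smooth and geometrically irreducible, since $n\geq4$. As $\CC_p$ has infinite transcendence degree over $\QQ_p$, there is a point of $Q_v(\CC_p)$ which is generic over $\QQ_p$. The only $\QQ_p$-rational hyperplane through this point is $v^\perp$. Hence the point lies in $\Delta_v$, and in no $\Delta_{v'}$ with $v'\notin\QQ_pv$.

Since $\Delta_v$ is smooth, it remains to show that it is connected. Any two of its points lie on a line or a smooth conic $\varphi:\PP^1\to Q_v$. For each $e\in Q(\QQ_p)$ the binary form $\langle\varphi(\cdot),e\rangle$ is nonzero, because the curve meets $X_p$. Its roots vary continuously with $e$, and $Q(\QQ_p)$ is compact. So $\varphi^{-1}(X_p)$ is the complement of a compact subset of $\PP^1(\CC_p)$. Such a complement is connected, being an increasing union of complements of finitely many disjoint open discs.
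\end{proof}

\begin{defin}\label{smalldef}
For a subgroup $H\subset\Lambda$, let $Z(H)\subset Q$ be the Zariski closed set of points whose $\Hder$-orbit is not open. We say that $H$ is \emph{small} if $Z(H)$ contains a hypersurface of $Q$.
\end{defin}

Subgroups of small groups are small. If $H$ is small, then $\Hder_\CC$ contains none of the groups
\begin{equation}\label{large}
\SO_n,\qquad G_2\ \ (n=7),\qquad \Spin_7\ \ (n=8),\qquad \SL_m\ \ (n=2m\geq 6),
\end{equation}
where the first three act irreducibly and $\SL_m$ acts on the sum $Y\oplus Y^*$ of its standard representation and the dual. Indeed, the first three are transitive on $Q$. The last is transitive on the complement of $\PP(Y)\cup\PP(Y^*)$, and this union has codimension $m-1\geq2$ in $Q$.

\begin{lem}\label{stab}
Let $D$ be a prime divisor on $Q_\CC$ or on $X_p$, and let $H$ be its stabilizer in $\Lambda$. Then
\begin{enumerate}
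\item $D\subset Z(H)$, so that $H$ is small.
\item If $H$ has finite index in $\Lambda_v$ for an admissible $v$, then $H=\Lambda_v$, and $D$ is $Q_v$ or $\Delta_v$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
A divisor on $Q_\CC$ which is stable under $H$ is stable under $\bH$, and (1) follows in this case. Suppose that $D\subset X_p$. The closure $\overline{H}$ of $H$ in $G(\QQ_p)$ is a compact $p$-adic Lie group, and it preserves $D$ because $D$ is closed in $X_p$ for the $p$-adic topology. Differentiating a local equation of $D$ along one-parameter subgroups shows that the Lie algebra $\mathfrak{l}$ of $\overline{H}$ is tangent to $D$ at its smooth points. Every open subgroup of $\overline{H}$ is Zariski dense in the connected group $\bH$. Hence the algebraic hull of $\mathfrak{l}$ is the Lie algebra of $\bH_{\QQ_p}$. By a theorem of Chevalley \cite[Corollary 7.9]{Bo2}, a linear Lie algebra and its algebraic hull have the same derived algebra. So the Lie algebra of $\Hder$ is tangent to $D$ at all smooth points. These points are dense in $D$, which gives (1).

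In (2), the space $v^\perp$ is indefinite of dimension at least $3$, so $\Hder=\SO(v^\perp)$ by the Borel density theorem. This group is transitive on $Q\setminus Q_v$. Thus $D\subset Q_v$ by (1), and we conclude by Lemma \ref{prime}.
\end{proof}

\subsection{The classes attached to a vector}
We view $X$ as the space of negative definite $s$-planes $Z\subset V\otimes\RR$. Fix an orientation of the tautological bundle on $X$; it is preserved by $G^+$. For $q(v)>0$, the orthogonal projection of $v$ to $Z$ is a section of this bundle transverse to the zero section. Its zero locus
\[
X_v=\{Z\in X\ :\ Z\perp v\}
\]
is therefore a co-oriented submanifold of codimension $s$. These are the cycles of Kudla and Millson \cite{KM}. Replacing $v$ by $-v$ multiplies the co-orientation by $(-1)^s$.

The singular chains in general position with respect to all $X_v$ form a resolution of $\ZZ$, and (\ref{KMclass}) is an equivariant cocycle on it \cite[\S2.4]{DGL}. The sum in (\ref{KMclass}) is a divisor because the vectors $v'\in\Gamma v$ for which $X_{v'}$ meets $c$ and $\Delta_{v'}$ meets $Y_k$ are bounded both in $V\otimes\RR$ and in $V\otimes\QQ_p$. In the same way, the finite sums
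\[
c\longmapsto\sum_{v'\in\Lambda v}(c\cdot X_{v'})\,[v']
\]
define a class
\[
\theta_v^\Lambda\in H^s(\Lambda,\ZZ[\Lambda v]).
\]
When $r=s$ and $q(v)<0$, we apply all of this to $-q$.

We detect $\theta_v^\Lambda$ with a compact flat. The idea of pairing the cycles $X_v$ with flats is also used by Tshishiku \cite{Ts}.

\begin{prop}\label{primitive}
For every admissible $v$ there is a homomorphism $H^s(\Lambda,\ZZ[\Lambda v])\to\ZZ$ which sends $\theta_v^\Lambda$ to $1$.
\end{prop}

\begin{proof}
We may assume that $q(v)>0$. We first find mutually orthogonal anisotropic planes $W_1,\dots,W_s\subset V$ of signature $(1,1)$. If $e_1,e_2,e_3$ are orthogonal with $q(e_1),q(e_2)>0>q(e_3)$, then the planes spanned by $e_1+te_2$ and $e_3$, for $t\in\QQ$, have discriminants in infinitely many square classes. So we can split off anisotropic planes one at a time. If we reach a space of signature $(2,2)$, we avoid two square classes, so that the chosen plane and its complement are both anisotropic.

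There is a real vector of norm $q(v)$ whose projection to each $W_j\otimes\RR$ has positive norm, and this condition on the projections is open. The group $G(\RR)$ is transitive on the vectors of norm $q(v)$, and $G(\QQ)$ is dense in it. After moving the planes by an element of $G(\QQ)$, we may therefore assume that the projection $v_j$ of $v$ to $W_j$ has positive norm for every $j$.

By Dirichlet's unit theorem, $\Lambda$ contains a lattice $A\simeq\ZZ^s$ of the identity component of $\prod_j\SO(W_j)(\RR)$. It acts freely and cocompactly on the flat
\[
F=\{z_1\oplus\dots\oplus z_s\ :\ z_j\text{ a negative line in }W_j\otimes\RR\}\simeq\RR^s.
\]
In suitable coordinates $t_j$ on $F$, the section defining $X_v$ is $(c_j\sinh t_j)_j$ with all $c_j\neq0$. So $F$ meets $X_v$ transversally in exactly one point.

The stabilizer of $v$ in $A$ is trivial. Let $\epsilon:\ZZ[\Lambda v]\to\ZZ$ be the $A$-invariant map which adds up the coefficients of the vectors in $Av$. Restrict a class to $A$, apply $\epsilon$, and evaluate on the fundamental class of the torus $A\backslash F$. If $c$ is a fundamental chain for $A$ acting on $F$, this sends $\theta_v^\Lambda$ to
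\[
\sum_{a\in A}c\cdot X_{av}=F\cdot X_v=\pm1.\qedhere
\]
\end{proof}

\section{Cohomology with Induced Coefficients}\label{sec:induced}

In this section $H\subset\Lambda$ is a small subgroup, $M$ is an $H$-module, and we abbreviate
\[
h^i(H,M):=H^i(\Lambda,\Ind_H^\Lambda M).
\]
Several of the statements hold for all $i\leq n-3$. By (\ref{hyp}), this range contains all $i\leq s$.

\subsection{Duality and the Tits building}
For a nondegenerate space $W$, let $\T(W)$ be the simplicial complex of flags of nonzero totally isotropic subspaces of $W$, and let $\widetilde{C}(\T(W))$ be its augmented chain complex. By the Solomon--Tits theorem, the homology of this complex is a free abelian group $\St(W)$ placed in degree $w(W)-1$. If $W$ is anisotropic, then $\St(W)=\ZZ$. Put
\[
\T=\T(V),\qquad \nu=rs-w.
\]
We use two theorems of Borel and Serre \cite[\S11.4]{BS}. First, a torsion-free arithmetic subgroup of a connected reductive $\QQ$-group $\mathbf{L}$ has cohomological dimension
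\begin{equation}\label{cd}
d(\mathbf{L})-\operatorname{rank}_\QQ\mathbf{L}.
\end{equation}
Second, $\Lambda$ has a finite classifying space, and $H^i(\Lambda,N)\simeq H_{\nu-i}(\Lambda,\St(V)\otimes N)$ for every $\Lambda$-module $N$. No orientation character appears, because $\Lambda\subset G^+$. Shapiro's lemma now gives
\begin{equation}\label{duality}
h^i(H,M)\simeq H_{\nu-i}(H,\St(V)\otimes M)\simeq H_{rs-1-i}\big(H,\widetilde{C}(\T)\otimes M\big),
\end{equation}
where the last group is hyperhomology \cite[Chapter VII]{Br}.

Two totally isotropic subspaces are \emph{opposite} if $\langle\cdot,\cdot\rangle$ is a perfect pairing between them.

\begin{lem}\label{levi}
Let $U$ be a minimal nonzero $H$-stable totally isotropic subspace, and let $U'$ be opposite to $U$. Then the stabilizer $H_{U'}$ satisfies
\[
\cd H_{U'}\leq\nu-(n-2).
\]
\end{lem}

\begin{proof}
Let $u=\dim U$. The group $H_{U'}$ lies in $\GL(U)\times\SO((U\oplus U')^\perp)$. By (\ref{cd}),
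\begin{align*}
\cd H_{U'}&\leq\frac{u(u-1)}{2}+(r-u)(s-u)-(w-u)\\
&=\nu-(n-2)-(u-1)\Big(n-\frac{3u+4}{2}\Big).
\end{align*}
Since $n\geq\max(2u,u+3)$, this proves the lemma unless $n=6$ and $u=3$.

In that case $\nu-(n-2)=2$, and $H_{U'}$ embeds in the image of $H$ in $\SL(U)$. The Zariski closure of this image is connected and irreducible over $\QQ$. It is not $\SL(U)$, since a Levi subgroup of $\bH$ would then be the group $\SL_3$ of (\ref{large}). So it is a form of $\SO_3$ if it is absolutely irreducible, and a torus of dimension at most $2$ otherwise. In both cases its symmetric space has dimension at most $2$, and $\cd H_{U'}\leq2$.
\end{proof}

\begin{lem}\label{excision}
Let $\T'\subset\T$ be an $H$-stable subcomplex. Suppose that $\cd H_\sigma\leq\nu-(n-2)$ for every simplex $\sigma$ not in $\T'$. Then for $i\leq n-3$,
\[
h^i(H,M)\simeq H_{rs-1-i}\big(H,\widetilde{C}(\T')\otimes M\big).
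\]
\end{lem}

\begin{proof}
The complex $\widetilde{C}(\T)/\widetilde{C}(\T')$ lies in degrees at most $w-1$. Its terms are direct sums of modules $\ZZ[H/H_\sigma]$ with $\sigma\notin\T'$. By Shapiro's lemma, its hyperhomology with coefficients in $M$ vanishes in degrees greater than
\[
(w-1)+\nu-(n-2)=rs-n+1.
\]
Since $rs-1-i\geq rs-n+2$, the claim follows from (\ref{duality}) and the long exact sequence.
\end{proof}

\subsection{The case of an invariant isotropic subspace}
The next proposition is closely related to Reeder's description of the restriction of the Steinberg module to a parabolic subgroup \cite{Re}.

\begin{prop}\label{parabolic}
If $H$ preserves a nonzero totally isotropic subspace, then $h^i(H,M)=0$ for $i\leq n-3$.
\end{prop}

\begin{proof}
Let $U$ be a minimal such subspace, and let $\T'$ be the full subcomplex on the vertices that are not opposite to $U$. By Lemma \ref{levi} it satisfies the hypothesis of Lemma \ref{excision}, so it suffices to show that $\T'$ is contractible.

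If $w=1$, then $\T'$ is the single vertex $U$. If $w\geq2$, then the spherical building $\T$ is a $\mathrm{CAT}(1)$ space of diameter $\pi$ \cite[II.10A]{BH}. The points at distance $\pi$ from $U$ are the vertices opposite to $U$, and their complement contracts to $U$ along geodesics. No two of these vertices are adjacent, as they have the same dimension. Hence their complement also deformation retracts onto $\T'$.
\end{proof}

\subsection{The case of an orthogonal decomposition}

\begin{prop}\label{summand}
Let $V=W\oplus W'$ be an $H$-stable orthogonal decomposition with $W$ anisotropic. Then for $i\leq n-3$,
\[
h^i(H,M)\simeq H_{rs-w(W')-i}\big(H,\St(W')\otimes M\big).
\]
\end{prop}

\begin{proof}
Let $\T'$ be the full subcomplex on the vertices $U$ with $U\cap W'\neq0$. The inclusion $\T(W')\subset\T'$ is $H$-equivariant. It is a homotopy equivalence, because $U\mapsto U\cap W'$ is an order preserving retraction with $U\cap W'\subset U$. It therefore suffices to verify the hypothesis of Lemma \ref{excision}.

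A simplex $\sigma\notin\T'$ has a vertex which meets $W'$ trivially. Let $U$ be a minimal nonzero $H_\sigma$-stable subspace of this vertex. Let $\rho$ be the isometry which is $1$ on $W$ and $-1$ on $W'$. It commutes with $H$, so $H_\sigma$ preserves $\rho U$. Write a nonzero $x\in U$ as $y+y'$ with $y\in W$ and $y'\in W'$. Then $y\neq0$ and $q(y)+q(y')=0$, so
\[
\langle x,\rho x\rangle=2q(y)-2q(y')=4q(y)\neq0.
\]
Thus $\rho U$ is opposite to $U$. Lemma \ref{levi}, applied to the small group $H_\sigma$, gives $\cd H_\sigma\leq\nu-(n-2)$.
\end{proof}

When $W$ is a line we obtain a Thom isomorphism.

\begin{cor}\label{thom}
Suppose that $H\subset\Lambda_v$ with $q(v)\neq0$. Put $c=s$ if $q(v)>0$ and $c=r$ if $q(v)<0$. Then for $i\leq n-3$,
\[
h^i(H,M)\simeq H^{i-c}\big(\Lambda_v,\Ind_H^{\Lambda_v}M\big).
\]
\end{cor}

\begin{proof}
The group $\Lambda_v$ is a neat arithmetic subgroup of the identity component of $\SO(v^\perp)(\RR)$, whose symmetric space has dimension $rs-c$. By duality for $\Lambda_v$, the right hand side is $H_{rs-w(v^\perp)-i}(H,\St(v^\perp)\otimes M)$. Now apply Proposition \ref{summand} with $W=\QQ v$.
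\end{proof}

\begin{prop}\label{product}
Let $V=W\oplus W'$ be an $H$-stable orthogonal decomposition with both summands indefinite. Then $h^i(H,M)=0$ for $i\leq n-3$.
\end{prop}

\begin{proof}
Let $(a,b)$ and $(a',b')$ be the signatures of $W$ and $W'$, and put
\[
e=(a-1)(b'-1)+(a'-1)(b-1)\geq0.
\]
Then $ab+a'b'=rs-(n-2)-e$. Since $\bH\subset\SO(W)\times\SO(W')$, formula (\ref{cd}) gives
\begin{equation}\label{cdproduct}
\cd H\leq rs-(n-2)-e-w(W)-w(W').
\end{equation}
If one summand, say $W$, is anisotropic, then $\cd H<rs-w(W')-i$ and Proposition \ref{summand} finishes the proof.

Suppose that both summands are isotropic. By (\ref{duality}) and (\ref{cdproduct}) it is enough to show that
\[
w-w(W)-w(W')\leq e.
\]
We may assume that $a\leq a'$, and then $a'\geq2$ because $r\geq3$. If $a\geq2$, then $e\geq b+b'-2=s-2$, which suffices. If $a=1$, then $W$ is the sum of a hyperbolic plane and a space of dimension $b-1$. In that case $w\leq w(W)+w(W')+b-1$, while $e\geq b-1$.
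\end{proof}

\subsection{The irreducible case}
Here we assume that $H$ acts irreducibly on the $\QQ$-vector space $V$, so that $\bH$ is reductive. We need the following extract from the table of representations of small dimension in \cite{AVE}. If a simple complex Lie algebra $\fh\subsetneq\mathfrak{so}_n$ is irreducible and $\dim\fh>n$, then $(\fh,n)$ is one of
\begin{equation}\label{table}
(\mathfrak{g}_2,7),\quad(\mathfrak{so}_7,8),\quad(\mathfrak{so}_9,16),\quad(\mathfrak{f}_4,26),\quad(\mathfrak{sp}_{2l},\,2l^2-l-1)\ \text{ with }l\geq3.
\end{equation}

\begin{lem}\label{dimension}
Either $d(\bH)\leq(r-2)s$, or else $(r,s)=(3,3)$ and $\bH$ is contained in $\Res_{F/\QQ}\SO(V')$ for a ternary quadratic space $V'$ over a quadratic field $F$.
\end{lem}

\begin{proof}
The commutant $B$ of $\bH$ in $\operatorname{End}(V)$ is a division algebra, stable under the adjoint involution $*$. We distinguish three cases.

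\emph{Case 1: $B$ contains a self-adjoint element outside $\QQ$.} This element generates a field $F$ of degree $f\geq2$. The form on $V$ is the trace of a symmetric $F$-bilinear form of rank $m=n/f$ preserved by $\bH$. A real place of $F$ at which this form has signature $(m-s_j,s_j)$ contributes $s_j(m-s_j)$ to the dimension of the symmetric space. A complex place contributes $m(m-1)/2$, which is less than the contribution of two real places with $s_j=m/2$. Counting complex places in this way we have $\sum s_j=s$, and concavity gives
\[
d(\bH)\leq f\cdot\frac{s}{f}\Big(m-\frac{s}{f}\Big)=\frac{rs}{f}.
\]
This is at most $(r-2)s$ unless $r=3$ and $f=2$. Then $n$ is even. If $s=1$, the integer $d(\bH)$ is at most $1=(r-2)s$. If $s=3$, we are in the exceptional case of the lemma.

\emph{Case 2: $B\neq\QQ$, and all its self-adjoint elements are rational.} Then $x+x^*$ and $xx^*$ are rational for all $x\in B$, so $B$ is a quadratic field or a quaternion algebra with its standard involution. If $B$ contains an imaginary quadratic field, then $r$ and $s$ are even and $\bH(\RR)\subset\mathrm{U}(r/2,s/2)$. Hence $d(\bH)\leq rs/2\leq(r-2)s$.

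Otherwise $B$ is a real quadratic field. Its two eigenspaces in $V\otimes\RR$ are totally isotropic and absolutely irreducible under $\bH$. So $r=s$ and $\bH_\RR\subset\GL_r$, and $\Hder$ is a proper irreducible subgroup of $\SL_r$ by (\ref{large}). If $r\geq5$, then $d(\bH)\leq r(r+1)/2\leq(r-2)r$. If $r=4$, then $\Hder$ has type $A_1$, $A_1\times A_1$ or $C_2$, and $d(\bH)\leq6+1<8$. If $r=3$, it has type $A_1$, and $d(\bH)\leq2+1=3$.

\emph{Case 3: $B=\QQ$.} The complex Lie algebra $\fh$ of $\bH$ is now semisimple and irreducible. By Mostow's theorem \cite{Mo}, there is an orthogonal decomposition $V\otimes\RR=V_+\oplus V_-$ into definite subspaces such that $\bH(\RR)$ is stable under transposition for the associated Euclidean structure. The real Lie algebra of $\bH$ is then the sum of its skew-symmetric part and its symmetric part. The latter has dimension $d(\bH)$, and its elements exchange $V_+$ and $V_-$.

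Choose bases of the two parts which together form an orthonormal basis $(T_j)$ for $\tr(ST^t)$. Then $\sum T_jT_j^t$ is the Casimir operator of the trace form, so it is the scalar $\dim\fh/n$. Each $T_jT_j^t$ is positive semidefinite, and its trace on $V_-$ is $1/2$ when $T_j$ is symmetric. Taking traces on $V_-$ gives
\begin{equation}\label{casimir}
d(\bH)\leq\frac{2\dim\fh}{n}\,s.
\end{equation}
It therefore suffices to show that $2\dim\fh/n\leq r-2$. Recall that $r\geq n/2$.

Suppose that $\fh$ is simple. If $\dim\fh\leq n$, we are done unless $r=3$. In that case $n\leq6$, which forces $\fh=\mathfrak{sl}_2$ and $n=5$, and then $d(\bH)\leq2=(r-2)s$. If $\dim\fh>n$, then by (\ref{large}) we have one of the last three entries of (\ref{table}). For these $n\geq14$ and $2\dim\fh/n\leq9/2<r-2$.

Suppose that $\fh$ is not simple. Then $V\otimes\CC$ is a tensor product of spaces of dimensions $2\leq n_1\leq n_2$, which are both orthogonal or both symplectic, and which are symplectic if $n_1=2$. Thus
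\[
2\dim\fh\leq n_1(n_1+1)+n_2(n_2+1),
\]
and $n\in\{4,8,9\}$ or $n\geq12$. If $n=4$, then $\fh=\mathfrak{so}_4$, which is excluded by (\ref{large}). If $n\geq12$, then
\[
\frac{2\dim\fh}{n}\leq\frac6n+\frac n4+\frac12\leq\frac n2-2.
\]
If $n=9$, then $2\dim\fh/n\leq8/3<r-2$. If $n=8$, then $\fh\subset\mathfrak{sp}_2\oplus\mathfrak{sp}_4$ and $2\dim\fh/n\leq13/4$, which suffices for $r\geq6$. For the signatures $(5,3)$ and $(4,4)$ we use the Iwasawa decomposition instead of (\ref{casimir}). It shows that $d(\bH)$ is the dimension of a solvable subalgebra of $\mathfrak{sp}_2\oplus\mathfrak{sp}_4$, so that $d(\bH)\leq8\leq(r-2)s$.
\end{proof}

\begin{prop}\label{irreducible}
If $H$ acts irreducibly on $V$, then $h^i(H,M)=0$ for $i\leq s$.
\end{prop}

\begin{proof}
In degree $k-1$, the complex $\widetilde{C}(\T)$ is a direct sum of modules $\ZZ[H/H_\sigma]$, where $\sigma$ is a flag with $k$ members and $0\leq k\leq w$. By (\ref{duality}) it is enough to prove that
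\begin{equation}\label{flags}
\cd H_\sigma+k<(r-1)s
\end{equation}
for every flag, including the empty one.

The group $H$ acts freely and properly on the symmetric space of $\bH$, which is a contractible manifold of dimension $d(\bH)$. So $\cd H\leq d(\bH)$. If $\cd H_\sigma=d(\bH)$, then $H_\sigma$ acts cocompactly and hence has finite index in $H$. It is then Zariski dense in $\bH$, and irreducibility forces $\sigma$ to be empty. Therefore
\[
\cd H_\sigma\leq d(\bH)-1\qquad\text{for }k\geq1.
\]
As $k\leq s$, this proves (\ref{flags}) when $d(\bH)\leq(r-2)s$.

In the exceptional case of Lemma \ref{dimension} we have $d(\bH)\leq4$ and $(r-1)s=6$, so (\ref{flags}) holds for $k\leq2$. If $k=3$, the elements of $H_\sigma$ are triangular over $\QQ$. Their eigenvalues are rational units, so they are unipotent by neatness. A unipotent subgroup of $\Res_{F/\QQ}\SO(V')$ has dimension at most $2$. Thus $\cd H_\sigma\leq2$, and (\ref{flags}) holds again.
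\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $h^i(H,M)\neq0$ with $i\leq s$. By Proposition \ref{parabolic}, the radical of every $H$-stable subspace is zero. By Proposition \ref{irreducible}, there is then a nontrivial $H$-stable orthogonal decomposition of $V$. One of the summands is definite by Proposition \ref{product}, so $H$ fixes a vector $v$ with $q(v)\neq0$. Corollary \ref{thom} now gives $c\leq i\leq s$. Hence $c=i=s$, the vector $v$ is admissible, and $\Ind_H^{\Lambda_v}M$ has a nonzero invariant element. Such an element has finite support, so $H$ has finite index in $\Lambda_v$.

Finally, $\Lambda_v$ is small because it stabilizes $Q_v$. For admissible $v$, Corollary \ref{thom} gives $h^s(\Lambda_v,\ZZ)\simeq H^0(\Lambda_v,\ZZ)=\ZZ$.
\end{proof}

\section{Cohomology with Values in Divisors}\label{sec:divisors}

\subsection{The case of arithmetic groups}
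Theorem \ref{key}, Lemma \ref{stab} and Proposition \ref{primitive} together give the following statement about a single orbit.

\begin{prop}\label{orbit}
Let $D$ be a prime divisor on $Q_\CC$ or on $X_p$, and let $i\leq s$. Then $H^i(\Lambda,\ZZ[\Lambda D])=0$ unless $i=s$ and $D$ is $Q_v$, respectively $\Delta_v$, for an admissible $v$. In that case the group is infinite cyclic and generated by $\theta_v^\Lambda$.\qed
\end{prop}

\begin{proof}[Proof of Theorem \ref{rational}]
The cohomology of $\Lambda$ commutes with direct sums, since $\Lambda$ has a finite classifying space. So (1) follows from Proposition \ref{orbit}. For (2), let $D$ be a prime divisor with stabilizer $H$. Let $M$ be the module of rational sections of $\mathcal{E}$ modulo those which are regular at the generic point of $D$. The principal parts along the orbit of $D$ form the module $\Ind_H^\Lambda M$, and we apply Theorem \ref{key} and Lemma \ref{stab}.
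\end{proof}

Now suppose that $\Lambda\subset K_p$. Let $\mathcal{P}_k$ be the set of prime divisors on $X_p$ which meet $Y_k$, and put $\mathcal{P}_{-1}=\emptyset$. These sets are $\Lambda$-stable, and $\Div X_p=\prod_{k\geq0}\ZZ[\mathcal{P}_k\setminus\mathcal{P}_{k-1}]$. Consequently
\begin{equation}\label{decomposition}
H^i(\Lambda,\Div X_p)=\prod_{k\geq0}\ \bigoplus_{\Lambda D\subset\mathcal{P}_k\setminus\mathcal{P}_{k-1}}H^i(\Lambda,\ZZ[\Lambda D]).
\end{equation}
By Proposition \ref{orbit}, this group is zero for $i<s$. For $x\in H^s(\Lambda,\Div X_p)$ and admissible $v$, write the component of $x$ at the orbit of $\Delta_v$ as
\[
a_x(v)\,\theta_v^\Lambda,\qquad a_x(v)\in\ZZ.
\]
Then $x$ is determined by the function $a_x$, and $a_x(tv)=\operatorname{sign}(t)^sa_x(v)$ for $t\in\QQ^\times$. For each $k$, the divisors $\Delta_v\in\mathcal{P}_k$ with $a_x(v)\neq0$ form finitely many $\Lambda$-orbits.

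The same discussion applies to subgroups of conjugates of $K_p$. The restriction of $\theta_v^\Lambda$ to a subgroup $\Lambda'$ of finite index is the sum of the classes $\theta_{v'}^{\Lambda'}$ over the $\Lambda'$-orbits in $\Lambda v$. So $a_x$ does not change when $x$ is restricted to $\Lambda'$. The formation of $a_x$ is also compatible with conjugation by $G(\QQ)\cap G^+$.

\subsection{The case of $p$-arithmetic groups}

\begin{lem}\label{finite}
There is an integer $k$ such that, for every $v\in V$ with $q(v)\neq0$, some $\Gamma$-translate of $\Delta_v$ meets $Y_k$.
\end{lem}

\begin{proof}
By Witt's theorem, $G(\QQ_p)$ has finitely many orbits on the anisotropic lines of $V\otimes\QQ_p$. Let $v_1,\dots,v_m$ span representatives. By Lemma \ref{prime}, there is an $l$ such that $Y_l$ meets every $\Delta_{v_j}$. The set $\Gamma\backslash G(\QQ_p)/K_p$ is finite by the finiteness of class numbers \cite[Theorem 5.1]{Bo1}; let $g_1,\dots,g_h$ represent it. Any $\Delta_v$ is then a $\Gamma$-translate of some $g_i\kappa\Delta_{v_j}$ with $\kappa\in K_p$, and this divisor meets $g_iY_l$. Choose $k$ so that $Y_k$ contains all the affinoids $g_iY_l$.
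\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\Gamma$ is neat, and put $\Lambda=\Gamma\cap K_p$. The modules $\ZZ[(\Gamma/\Lambda)^{j+1}]$, for $j\geq0$, form a resolution of $\ZZ$. It gives a spectral sequence
\[
E_1^{j,i}=\prod_{\sigma\in\Gamma\backslash(\Gamma/\Lambda)^{j+1}}H^i(\Gamma_\sigma,\Div X_p)\ \Longrightarrow\ H^{i+j}(\Gamma,\Div X_p).
\]
Each $\Gamma_\sigma$ is a neat arithmetic group contained in a conjugate of $K_p$. By (\ref{decomposition}), the rows $i<s$ vanish. This proves (1), and it shows that the restriction map
\[
H^s(\Gamma,\Div X_p)\longrightarrow H^s(\Lambda,\Div X_p)
\]
is injective.

For $x\in H^s(\Gamma,\Div X_p)$, let $a_x$ be the function attached to its restriction. Inner automorphisms act trivially on cohomology, so restricting to $\Lambda\cap\gamma\Lambda\gamma^{-1}$ shows that $a_x(\gamma v)=a_x(v)$ for all $\gamma\in\Gamma$. By Lemma \ref{finite} and the finiteness property of $a_x$, this function is supported on finitely many $\Gamma$-orbits of lines.

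On the other hand, $-v\notin\Gamma v$ by neatness. Comparing (\ref{KMclass}) with the definition of $\theta_v^\Lambda$, we see that the function attached to $\sD_{\Gamma v}$ equals $1$ on $\Gamma v$ and vanishes outside $\QQ^\times\Gamma v$. Hence $a_x$ is, in a unique way, a finite integral combination of these functions, with one $v$ for each orbit of lines. This proves (2).

In general, choose a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. The Hochschild--Serre spectral sequence gives (1) for $\Gamma$, together with
\[
H^s(\Gamma,\Div X_p)=H^s(\Gamma',\Div X_p)^{\Gamma/\Gamma'}.
\]
So $x\mapsto a_x$ identifies $H^s(\Gamma,\Div X_p)$ with the group of $\Gamma$-invariant integer valued functions $a$ on the admissible vectors which satisfy $a(tv)=\operatorname{sign}(t)^sa(v)$ and are supported on finitely many orbits of lines. The function attached to $\sD_{\Gamma v}$ takes the value $1$ at $v$ if $-v\notin\Gamma v$, and the value $1+(-1)^s$ otherwise. If $s$ is odd and $-v\in\Gamma v$, then every such function $a$ vanishes at $v$. This proves (3).
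\end{proof}

\subsection{Kudla--Millson divisors}
Let $\Gamma$ be a congruence subgroup, and let $\Af$ be the ring of finite adeles away from $p$. In \cite{DGL}, the group $\KM(\Gamma)$ is spanned by the finite sums
\[
\sD_{m,\Phi}=\sum_{\Gamma v,\ q(v)=m}\Phi(v)\,\sD_{\Gamma v},
\]
where $m\in\QQ_{>0}$ and $\Phi$ is a $\Gamma$-invariant integer valued Schwartz function on $V\otimes\Af$. The coefficients used there are the divisors supported on the $\Delta_v$ with $q(v)>0$. By Lemma \ref{prime} these form a direct summand of the $\Gamma$-module $\Div X_p$, so we may regard $\KM(\Gamma)$ as a subgroup of $H^s(\Gamma,\Div X_p)$. A standard strong approximation argument separates the orbits.

\begin{lem}\label{schwartz}
If $q(v)=m>0$, then $\sD_{\Gamma v}=\sD_{m,\Phi}$ for a suitable $\Phi$.
\end{lem}

\begin{proof}
Let $U\subset\Spin(V)(\Af)$ be the preimage of a principal congruence subgroup for $L$, chosen so small that $\Spin(V)(\QQ)\cap U$ maps into $\Gamma$. The group $U$ is compact, open and normalized by $\Gamma$, and its orbits on $S=\{x\in V\otimes\Af:q(x)=m\}$ are open. As $\Gamma v$ is relatively compact in $S$, the set $\Omega=U\Gamma v$ is compact, open in $S$, and $\Gamma$-stable.

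We claim that $\Omega\cap V=\Gamma v$. It suffices to consider a rational vector $v'=uv$ with $u\in U$. The space $v^\perp$ is indefinite of dimension at least $3$, so the spinor norm on $\SO(v^\perp)(\QQ)$ is surjective \cite[101:8]{OM}. Together with Witt's theorem, this gives $g\in\Spin(V)(\QQ)$ with $gv=v'$. Now $g^{-1}u\in\Spin(v^\perp)(\Af)$, and $\Spin(v^\perp)(\QQ)$ is dense in this group by strong approximation. Hence there is $h\in\Spin(v^\perp)(\QQ)$ with $gh\in U$, and $v'=ghv\in\Gamma v$.

Let $\widehat{L}$ be the closure of $L$ in $V\otimes\Af$. For sufficiently divisible $N$ we have $(\Omega+N\widehat{L})\cap S=\Omega$. The characteristic function of $\Omega+N\widehat{L}$ is the required $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By Lemma \ref{schwartz}, the group $\KM(\Gamma)$ is generated by the classes $\sD_{\Gamma v}$ with $q(v)>0$. The positive values of $q$ lie in infinitely many square classes, so there are infinitely many orbits of positive lines. Both assertions now follow from Theorem \ref{main}(2).
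\end{proof}

\subsection{Final remarks and further questions}
\begin{itemize}
\item[1)] The condition $r\geq3$ cannot be dropped from Theorem \ref{main}. For $V=\mathrm{M}_2(\QQ)$, which has signature $(2,2)$, we have $X_p=\mathcal{H}_p\times\mathcal{H}_p$, and we may take $\Gamma=\Gamma_1\times\Gamma_1$ with $\Gamma_1$ neat and of finite index in $\SL_2(\ZZ[1/p])$. The divisor valued classes of \cite{DV,Ge1} for the first factor pull back to nonzero classes in $H^1(\Gamma,\Div X_p)$. These have degree less than $s$, and they are supported on curves $\{\tau\}\times\mathcal{H}_p$, which are not of the form $\Delta_v$.

\item[2)] We have determined the target of the divisor map on $H^s(\Gamma,\mathcal{M}^\times)$, but not its image. The problem of lifting Kudla--Millson divisors to meromorphic cocycles is studied in \cite{DGL,GS}. Theorem \ref{main} shows that, for neat $\Gamma$, any lift of a nontrivial combination of the basis classes has infinite order, even modulo the classes with values in analytic units.

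\item[3)] Gehrmann \cite{Ge2} constructs classes of degree $ks$ with values in the cycles of codimension $k$ on $Q$. It is natural to ask in what range of $k$ they generate the cohomology. Our arguments for reducible subgroups work up to degree $n-3$, but the irreducible case and Proposition \ref{primitive} would both have to be strengthened.
\end{itemize}

\end{document}
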